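\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\title{Counting Trees in Graphs without an Even Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,T,F)$ be the largest number of copies of $T$ in an $F$-free graph on $n$ vertices. We determine its order of magnitude whenever $T$ is a tree with at least three vertices and $F=C_{2k}$ with $k\ge4$. The answer is $\Theta(n^{a})$, where $a$ is the largest size of an independent set of $T$ whose vertices have degree less than $k$. The same type of formula holds for theta graphs with paths of length at least four, and for a wider class of graphs which we call cones. It fails for $C_6$, where we find a tree with exponent $28/3$. The proof builds on the Helly method of English and Spiro.
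\end{abstract}

\section{Introduction}

\subsection{Generalized Tur\'an Problems}

For graphs $H$ and $F$, the generalized Tur\'an number $\ex(n,H,F)$ is the largest number of copies of $H$ in an $n$-vertex graph with no subgraph isomorphic to $F$. A family of forbidden graphs may take the place of $F$, and $H=K_2$ gives the Tur\'an number $\ex(n,F)$. The function has been studied intensively since the paper of Alon and Shikhelman~\cite{AS}; see the survey of Gerbner and Palmer~\cite{GP}.

Forbidden cycles have received particular attention. The order of magnitude for counting one cycle of length at least four while forbidding another is known through work of Gishboliner and Shapira~\cite{GS} and of Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV}. Asymptotic and exact results for shorter even cycles were obtained very recently~\cite{LW,HC}.

This paper concerns the corresponding problem for trees: what is the order of magnitude of $\ex(n,T,C_m)$? For odd $m$, complete bipartite graphs show that it is $n^{v(T)}$. Gerbner~\cite{G} settled $m=4$ for every tree. For longer even cycles, the answer appears to have been known only for special trees, such as stars~\cite{FK} and paths.

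\begin{theorem}[\cite{GS}]\label{thm:GS}
If $k,t\ge3$ and $P_t$ is the path on $t$ vertices, then $\ex(n,P_t,C_{2k})=\Theta(n^{\lceil t/2\rceil})$.
\end{theorem}

For arbitrary trees, the best available bound comes from a general dichotomy of English and Spiro.

\begin{theorem}[\cite{ES}]\label{thm:ES}
For every tree $T$, family $\mathcal F$ and integer $a\ge0$, either $\ex(n,T,\mathcal F)=\Omega(n^{a+1})$ or $\ex(n,T,\mathcal F)=O(\ex(n,\mathcal F)^a)$.
\end{theorem}

Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. Theorem~\ref{thm:ES} therefore places $\ex(n,T,C_{2k})$ between $\Omega(n^a)$ and $O(n^{a+a/k})$ for some integer $a$. This gap widens as the tree grows, and it cannot be closed by improving the bound on $\ex(n,C_{2k})$, which is superlinear. We close it for every $k\ge4$. The exponent is the following parameter of Huynh and Wood~\cite{HW}.

\begin{definition}
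For a tree $T$ and an integer $s\ge1$, let $\alpha_s(T)$ be the largest size of an independent set of $T$ in which every vertex has degree at most $s$ in $T$.
\end{definition}

\begin{theorem}\label{thm:cycles}
If $k\ge4$ and $T$ is a tree with at least three vertices, then
\[
\ex(n,T,C_{2k})=\Theta\big(n^{\alpha_{k-1}(T)}\big).
\]
\end{theorem}

Huynh and Wood showed that $\Theta(n^{\alpha_s(T)})$ is the maximum number of copies of $T$ in an $s$-degenerate graph, and our lower bound is their construction. Thus, for counting any tree other than an edge, $C_{2k}$-free graphs behave like $(k-1)$-degenerate graphs, although they can have polynomially large average degree. In particular, the notoriously difficult case $T=K_2$ is the only one in which the exponent is not an integer.

The proof works for a larger class of forbidden graphs, which goes back to Faudree and Simonovits~\cite{FS}.

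\begin{definition}\label{def:cone}
Let $Q$ be a tree with at least one edge and with bipartition $X\cup Y$, and suppose that all leaves of $Q$ lie in $X$. Let $X'\subseteq X$ contain all the leaves. Add a new vertex, the \textbf{apex}, and join it to each vertex of $X'$ by a path of length $\ell$. These paths, the \textbf{legs}, are internally disjoint and have new internal vertices. The resulting graph is called an \textbf{$\ell$-cone}.
\end{definition}

\begin{theorem}\label{thm:cones}
Let $F$ be a $3$-cone whose smaller colour class has $d$ vertices. If $T$ is a tree with at least three vertices, then
\[
\ex(n,T,F)=\Theta\big(n^{\alpha_{d-1}(T)}\big).
\]
\end{theorem}

Here are three consequences. We write $\theta_{a,b}$ for the union of $a$ internally disjoint paths of length $b$ with the same two ends.

\begin{corollary}\label{cor:theta}
Let $a\ge2$ and $b\ge4$. Put $s=a(b-1)/2$ if $b$ is odd and $s=1+a(b-2)/2$ if $b$ is even. Then $\ex(n,T,\theta_{a,b})=\Theta(n^{\alpha_s(T)})$ for every tree $T$ with at least three vertices.
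\end{corollary}

\begin{corollary}\label{cor:family}
Let $\mathcal C$ be a family of cycles whose shortest even member is $C_{2k}$, where $k\ge4$. Then $\ex(n,T,\mathcal C)=\Theta(n^{\alpha_{k-1}(T)})$ for every tree $T$ with at least three vertices.
\end{corollary}

\begin{corollary}\label{cor:bip}
Let $k\ge4$, and let $H$ be a connected bipartite graph with at least three vertices and independence number $\alpha(H)$. Then $\ex(n,H,C_{2k})=O(n^{\alpha(H)})$. This is tight if $H$ has maximum degree less than $k$ and no cycle of length at most $2k$.
\end{corollary}

The hypotheses of Theorem~\ref{thm:cones} cannot simply be dropped. Every cone has a vertex meeting all of its cycles, and without such a vertex the formula is already false for $P_4$.

\begin{proposition}\label{prop:feedback}
If $F-x$ contains a cycle for every $x\in V(F)$, then $\ex(n,P_4,F)=\Omega(n^{2+\epsilon})$ for some $\epsilon>0$.
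\end{proposition}

The length of the legs also matters. The cycle $C_6$ is a $2$-cone, and for it even integrality fails.

\begin{theorem}\label{thm:C6}
There is a tree $T_0$ on $17$ vertices with $\alpha_2(T_0)=9$ and $\ex(n,T_0,C_6)=\Theta(n^{28/3})$.
\end{theorem}

We do not determine $\ex(n,T,C_6)$ for all trees. The $6$-cycle is the only cycle for which the problem remains open for trees with at least three vertices.

\subsection{Helly Theorems}

Our starting point is the method of English and Spiro~\cite{ES}. To each copy of $T$ they attach the system of subtrees that can be re-embedded in many ways while their neighbours stay fixed. A set of vertices which pierces this system determines the copy up to $O(1)$ choices, and a Helly theorem supplies a small piercing set. Two disjoint subtrees in the system may be joined by an edge. For this reason they pierce with \emph{edges}, each of which costs a factor $\ex(n,F)$.

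We pierce with \emph{vertices}, each of which costs a factor $n$, using the classical Helly theorem for trees. The new work lies in bounding the number of disjoint subtrees in the system. We show that two of them can be joined by an edge only far away from their other neighbours. We then use this room to select one vertex of low degree from each subtree, with no two selected vertices adjacent.

\subsection{Organization, Notation, and Conventions}

Section~\ref{sec:app} derives Theorem~\ref{thm:cycles} and the corollaries from Theorem~\ref{thm:cones}, and proves Proposition~\ref{prop:feedback}. Section~\ref{sec:prelim} collects preliminary results. Theorem~\ref{thm:cones} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:C6} in Section~\ref{sec:C6}. Section~\ref{sec:end} contains open problems.

Implicit constants depend only on the counted graph and the forbidden graphs. As in~\cite{ES}, vertices of $T$ carry hats. A subtree of $T$ is identified with its nonempty vertex set $S$, and $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$. Each vertex of $N(S)$ is a leaf of the tree $T[S\cup N(S)]$. A set \textbf{pierces} a collection of sets if it meets every member.

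\section{Applications}\label{sec:app}

We begin with the construction behind the lower bounds in Theorem~\ref{thm:cones} and its corollaries. For an independent set $I$ in a graph $H$, let $H(I,m)$ be obtained by replacing each vertex of $I$ with $m$ twins. This graph has at most $m\cdot v(H)$ vertices and at least $m^{|I|}$ copies of $H$.

\begin{lemma}[cf.~\cite{HW}]\label{lem:blowup}
Let $I$ be an independent set in a tree $T$, consisting of vertices of degree at most $s$. Every $2$-connected subgraph of $T(I,m)$ is isomorphic to a subgraph of $K_{s,m}$.
\end{lemma}

\begin{proof}
A $2$-connected subgraph $J$ is not contained in the forest $T-I$, so it contains a twin of some $\hat x\in I$. Each neighbour $\hat y$ of $\hat x$ has only one copy in $T(I,m)$, and deleting it separates the parts of $T(I,m)$ that come from different components of $T-\hat y$. As $J-\hat y$ is connected, it lies in the part containing the twins of $\hat x$. This holds for every neighbour $\hat y$, so $J$ uses only twins of $\hat x$ and neighbours of $\hat x$.
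\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta} and Theorem~\ref{thm:cycles}]
The graph $\theta_{a,b}$ is a $3$-cone: take for $Q$ the union of $a$ paths of length $b-3$ with one common end, and let $X'$ be its set of leaves. If $b$ is odd, both colour classes of $\theta_{a,b}$ have size $1+a(b-1)/2$. If $b$ is even, their sizes are $2+a(b-2)/2$ and $ab/2$, and the first is at most the second. Now apply Theorem~\ref{thm:cones}. Theorem~\ref{thm:cycles} is the case $a=2$, $b=k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
The upper bound follows from Theorem~\ref{thm:cycles}. For the lower bound, choose $I$ attaining $\alpha_{k-1}(T)$. By Lemma~\ref{lem:blowup}, every cycle of $T(I,\lfloor n/v(T)\rfloor)$ is even and has length at most $2k-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bip}]
Extend a maximum matching of $H$ to a spanning tree $T$. K\H{o}nig's theorem gives $\alpha(T)=\alpha(H)$. Each copy of $H$ contains a spanning copy of $T$, and each copy of $T$ spans $O(1)$ copies of $H$. The upper bound thus follows from Theorem~\ref{thm:cycles}.

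For tightness, let $I$ be a maximum independent set of $H$. A copy of $C_{2k}$ in $H(I,m)$ would project to a connected subgraph of $H$ with at most $2k$ edges, which must be a tree $T'$. The cycle would then lie in $T'(I\cap V(T'),m)$, contrary to Lemma~\ref{lem:blowup}. Take $m=\lfloor n/v(H)\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:feedback}]
The standard random deletion argument gives a graph on $n-1$ vertices with girth greater than $v(F)$ and $\Omega(n^{1+\epsilon})$ edges. Add a vertex $h$ adjacent to all others. The result is $F$-free, since a copy of $F$ would contain a cycle avoiding $h$. Each original edge $xy$ lies in $n-3$ paths of the form $xyhz$.
\end{proof}

\section{Generalized Tur\'an Preliminaries}\label{sec:prelim}

We first recall the Helly theorem for trees, in its packing form (see~\cite{GL}).

\begin{lemma}\label{lem:helly}
If a collection of subtrees of a tree has no $a+1$ pairwise disjoint members, then it is pierced by a set of at most $a$ vertices.
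\end{lemma}

\begin{proof}
We may assume that the collection is nonempty, so $a\ge1$. Root the tree, and choose a member $S$ whose top vertex $\hat x$ is as deep as possible. Every member meeting $S$ contains $\hat x$. Hence the members avoiding $\hat x$ include no $a$ pairwise disjoint ones, and induction on $a$ completes the proof.
\end{proof}

\begin{observation}\label{obs:cone}
Let $F$ be an $\ell$-cone, with notation as in Definition~\ref{def:cone}.
\begin{enumerate}[label=(\alph*)]
\item $F$ is bipartite and $2$-connected.
\item $F$ is an $\ell'$-cone for every $1\le\ell'\le\ell$.
\item If $\ell=3$, then the smaller colour class of $F$ has size $d=1+|X'|+|Y|$. In particular, $d\ge4$, $|X'|\le d-1$ and $|Y|\le d-3$.
\end{enumerate}
\end{observation}

\begin{proof}
All legs have the same length and end in $X$, so $F$ is bipartite. Deleting the apex leaves a tree. There are at least two legs, and for $x\in V(Q)$ every component of $Q-x$ contains a leaf of $Q$. So deleting any other vertex also leaves $F$ connected. This proves (a).

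For (b), if $\ell\ge2$ then moving the last edge of every leg into $Q$ exhibits $F$ as an $(\ell-1)$-cone.

For (c), the colour classes have sizes $1+|X'|+|Y|$ and $|X'|+|X|$. Vertices of $Y$ are not leaves, so $|X|+|Y|-1=e(Q)\ge2|Y|$. Hence the first class is no larger than the second. Finally, $|X'|\ge2$ and $|Y|\ge1$.
\end{proof}

The next lemma says that a cone-free graph is sparse near each vertex. Statements of this kind for breadth-first search layers underlie the bounds on Tur\'an numbers in~\cite{BS,FS,V}. We need a version for prescribed layers, so we give a proof.

Given disjoint sets $V_0,\dots,V_j$ of vertices of a graph, call a path \textbf{monotone} if its successive vertices lie in $V_i,V_{i+1},V_{i+2},\dots$ for some $i$. For $u\in V_0\cup\dots\cup V_{j-1}$, let $B(u)$ be the graph formed by those edges between $V_{j-1}$ and $V_j$ that lie on a monotone path starting at $u$.

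\begin{lemma}\label{lem:layers}
For every $\ell$-cone $F$ there is a constant $D$ with the following property. If $G$ is $F$-free, $1\le j\le\ell+1$, the sets $V_0,\dots,V_j\subseteq V(G)$ are disjoint, and $u\in V_0$, then $B(u)$ has an orientation with all outdegrees at most $D$.
\end{lemma}

\begin{proof}
Let $s=v(F)$, and define $D_1=1$ and $D_j=s+sj^sD_{j-1}$. We prove the bound $D_j$ by induction on $j$, so that $D=D_{\ell+1}$ works. For $j=1$, orient every edge towards $u$.

Let $j\ge2$ and put $W=V_1\cup\dots\cup V_{j-1}$. By induction, we may fix for each $z\in W$ an orientation of $B(z)$ with outdegrees at most $D_{j-1}$.

For each $w\in V_{j-1}$ in $B(u)$, let $\cP(w)$ consist of the sets $V(P)\setminus\{u\}$, where $P$ is a monotone path from $u$ to $w$. Let $\Sigma(w)$ be the union of all inclusion-minimal sets of size at most $s$ that pierce $\cP(w)$. Each such set can be built by repeatedly taking the first member of $\cP(w)$ not yet met, in some fixed order, and choosing one of its $j-1$ elements. So there are at most $j^s$ such sets, and $|\Sigma(w)|\le sj^s$.

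Starting from $B(u)$, apply the following two rules for as long as possible.
\begin{enumerate}[label=(R\arabic*)]
\item If $w\in V_{j-1}$ has fewer than $s$ remaining edges, orient them away from $w$ and delete $w$.
\item Suppose that for some $v\in V_j$ there is a set $Z\subseteq W$ with $|Z|\le s$ which pierces $\cP(w)$ for every remaining neighbour $w$ of $v$. For each such $w$, choose an element $z$ of a minimal subset of $Z$ piercing $\cP(w)$. Then $z\in Z\cap\Sigma(w)$. By minimality, $z$ lies on a monotone path from $u$ to $w$, so $wv$ is an edge of $B(z)$. Orient $wv$ as in $B(z)$. After doing this for every $w$, delete $v$.
\end{enumerate}
A vertex $v\in V_j$ receives outgoing edges only when it is deleted, and it receives at most $sD_{j-1}$ of them. A vertex $w\in V_{j-1}$ receives at most $s+|\Sigma(w)|D_{j-1}$. It therefore suffices to show that every vertex is deleted.

Suppose that a nonempty graph $B'$ remains. In $B'$, every $w\in V_{j-1}$ has degree at least $s$. Also, for every $v\in V_j$ in $B'$ and every $Z\subseteq W$ with $|Z|\le s$, some neighbour of $v$ in $B'$ is reached from $u$ by a monotone path avoiding $Z$. In particular, $B'$ has vertices on both sides.

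By Observation~\ref{obs:cone}(b), we may view $F$ as a $(j-1)$-cone. Send its apex to $u$, and send one vertex of $Y$ to a vertex of $B'$ in $V_j$. Now embed the rest of $Q$ into $B'$ one vertex at a time, each new vertex being adjacent to an earlier one. A new vertex of $Y$ is sent to an unused neighbour of the image of its parent. For a new vertex $x\in X$, let $Z$ be the set of vertices of $W$ used so far. Send $x$ to a neighbour of the image of its parent that is reached from $u$ by a monotone path avoiding $Z$. If $x\in X'$, use this path as its leg. Fewer than $s$ vertices have been used before each step, so the process produces a copy of $F$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:cones}}\label{sec:main}

\noindent\textbf{Proof Intuition.} Consider a copy of $T$ in a $C_8$-free graph, and two disjoint subtrees $S,S'$ that can each be re-embedded in many ways. Suppose that they are joined by an edge $\hat w\hat v$, with $\hat w\in S$ and $\hat v\in S'$, and that $S$ has another neighbour $\hat u$ close to $\hat v$. Keep the image of $\hat u$ fixed. Moving $S$ and $S'$ in turn suggests that the images of $\hat w\hat v$ form a graph of large minimum degree near that image, which Lemma~\ref{lem:layers} rules out.

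So $S$ can touch $S'$ only at a place far from its other neighbours. On the other hand, a subtree with many embeddings must contain a vertex of degree less than $4$, since otherwise its embeddings together contain $C_8$. We will find such a vertex away from all the places where touching is possible.

\subsection{Formal Details}

In this section $T$ is a tree with $t\ge3$ vertices, $F$ is an $\ell$-cone, and $G$ is an $F$-free graph on $n$ vertices. We specialize to $\ell=3$ only in Lemma~\ref{lem:low}.

Call a family $\Psi$ of homomorphisms from $T$ to $G$ \textbf{partite} if there is a partition $V(G)=\bigcup_{\hat x\in V(T)}V_{\hat x}$ such that $\phi(\hat x)\in V_{\hat x}$ for all $\phi\in\Psi$ and all $\hat x$. Members of a partite family are injective. For $A\subseteq V(T)$, we say that $A$ \textbf{$K$-determines} $\hat x$ in $\Psi$ if any set of members of $\Psi$ that agree on $A$ takes at most $K$ values at $\hat x$.

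\begin{proposition}\label{prop:types}
There are constants $c,K>0$, depending only on $T$ and $F$, and a partite family $\Psi$ whose size is at least $c$ times the number of copies of $T$ in $G$, with the following property. For every ordered pair $(\hat w,\hat v)$ of adjacent vertices of $T$, at least one of these statements holds.
\begin{enumerate}[label=(\roman*)]
\item The set $\{\hat w\}$ $K$-determines $\hat v$ in $\Psi$.
\item The set $\{\hat u,\hat v\}$ $K$-determines $\hat w$ in $\Psi$, whenever $2\le\dist(\hat u,\hat v)\le\ell+1$ and $\hat w$ lies on the path from $\hat u$ to $\hat v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $V(G)$ uniformly at random into sets $V_{\hat x}$, and let $\Phi$ be the set of \emph{all} homomorphisms $\phi$ with $\phi(\hat x)\in V_{\hat x}$ for every $\hat x$. Each injective homomorphism belongs to $\Phi$ with probability $t^{-t}$. Fix a partition for which $|\Phi|$ is at least $t^{-t}$ times the number of copies of $T$. We may assume $\Phi\ne\emptyset$.

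Let $\phi$ be a uniformly random member of $\Phi$. The members with a given value at $\hat w$ form a Cartesian product over the components of $T-\hat w$. Hence, given $\phi(\hat w)$, the restrictions of $\phi$ to these components are independent.

Take $D$ from Lemma~\ref{lem:layers} and put $K=2Dt^2$. For adjacent $\hat w,\hat v$, call a pair $(w,v)\in V_{\hat w}\times V_{\hat v}$ \emph{popular} if $\Pr[\phi(\hat w)=w]>0$ and
\[
\Pr[\phi(\hat v)=v\mid\phi(\hat w)=w]\ge1/K.
\]
For each $w$, at most $K$ vertices $v\in V_{\hat v}$ make $(w,v)$ popular.

Consider a triple $(\hat u,\hat w,\hat v)$ as in (ii). Apply Lemma~\ref{lem:layers} to the parts along the path from $\hat u$ to $\hat v$, and fix the resulting orientation of $B(u)$ for each $u\in V_{\hat u}$. The edge $\phi(\hat w)\phi(\hat v)$ belongs to $B(\phi(\hat u))$. Call $\phi$ \emph{bad} for the triple if this edge is oriented away from $\phi(\hat w)$ and the pair $(\phi(\hat w),\phi(\hat v))$ is not popular.

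Given $\phi(\hat u)$ and $\phi(\hat w)$, at most $D$ values of $\phi(\hat v)$ make $\phi$ bad. By the independence noted above, each has conditional probability less than $1/K$. There are at most $t^2$ triples, so at least half of the members of $\Phi$ are bad for none of them.

Classify these members by the set of ordered pairs $(\hat w,\hat v)$ that they map to popular pairs. There are at most $4^t$ classes; let $\Psi$ be a largest one. If members of $\Psi$ map $(\hat w,\hat v)$ to popular pairs, then (i) holds. Otherwise, for every $\phi\in\Psi$ and every $\hat u$ as in (ii), the vertex $\phi(\hat w)$ is an outneighbour of $\phi(\hat v)$ in $B(\phi(\hat u))$. This gives (ii), since $D\le K$.
\end{proof}

Fix $\Psi$ and $K$ as above, and let $q=K+v(F)$. The next definition and lemma adapt the highly extendable subtrees of~\cite{ES} and the accompanying counting argument.

\begin{definition}
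A subtree $S$ of $T$ is \textbf{extendable at} $\phi\in\Psi$ if there are $\psi_1,\dots,\psi_q\in\Psi$ which agree with $\phi$ on $N(S)$ and take $q$ different values at every vertex of $S$. We write $\cT_\phi$ for the collection of subtrees that are extendable at $\phi$.

The \textbf{flower} of $S$ is the union of $q$ copies of $T[S\cup N(S)]$, called \textbf{petals}, which agree on $N(S)$ and are otherwise disjoint.
\end{definition}

Since $\Psi$ is partite, $G$ contains the flower of every member of $\cT_\phi$. All these flowers are therefore $F$-free.

\begin{lemma}\label{lem:count}
For every $A\subseteq V(T)$ and every map $f:A\to V(G)$, there are $O(1)$ maps $\phi\in\Psi$ such that $\phi|_A=f$ and $A$ pierces $\cT_\phi$.
\end{lemma}

\begin{proof}
The Erd\H{o}s--Rado sunflower lemma~\cite{ER} states that among any collection of more than $t!(q-1)^t$ sets of size $t$, there are $q$ whose pairwise intersections are all equal. Distinct members of $\Psi$ have distinct images. So if there were more than $t!(q-1)^t$ maps as in the statement, some $q$ of them, say $\psi_1,\dots,\psi_q$, would agree on a set $R\subsetneq V(T)$ and take $q$ different values at every other vertex. Here $A\subseteq R$.

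Let $S$ be a component of $T-R$. Then $N(S)\subseteq R$, so $S\in\cT_{\psi_1}$. But $S$ avoids $A$, a contradiction.
\end{proof}

We now restrict the places where two extendable subtrees can touch.

\begin{definition}
A vertex $\hat v\in N(S)$ is \textbf{remote} for the subtree $S$ if its distance from every other vertex of $N(S)$ is greater than $\ell+1$.
\end{definition}

\begin{lemma}\label{lem:touch}
Let $S,S'\in\cT_\phi$ be disjoint. If $\hat w\in S$ is adjacent to $\hat v\in S'$, then $\hat v$ is remote for $S$.
\end{lemma}

\begin{proof}
We have $\hat w\in N(S')$ and $\hat v\in S'$. As $q>K$, the extendability of $S'$ shows that statement (i) of Proposition~\ref{prop:types} fails for $(\hat w,\hat v)$. So (ii) holds.

Let $\hat u\in N(S)\setminus\{\hat v\}$. The path from $\hat u$ to $\hat v$ has length at least $2$ and passes through $\hat w$. The extendability of $S$ shows that $\{\hat u,\hat v\}$ does not $K$-determine $\hat w$. Hence $\dist(\hat u,\hat v)>\ell+1$.
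\end{proof}

The last ingredient finds a vertex of low degree away from the remote vertices.

\begin{lemma}\label{lem:low}
Suppose that $\ell=3$ and that the smaller colour class of $F$ has size $d$. Let $S$ be a subtree of $T$ whose flower is $F$-free. Then there is a vertex $\hat s\in S$ with $\deg_T(\hat s)<d$ such that either
\begin{enumerate}[label=(\alph*)]
\item no neighbour of $\hat s$ is remote for $S$, or
\item $S=\{\hat s\}$ and $\hat s$ is a leaf of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ contains a leaf of $T$, let $\hat s$ be that leaf. Either $S=\{\hat s\}$, or the only neighbour of $\hat s$ lies in $S$, and we are done.

Assume that $S$ contains no leaf of $T$. The leaves of $U=T[S\cup N(S)]$ are then exactly the vertices of $N(S)$, and each vertex of $S$ has the same degree in $U$ as in $T$. Root $U$ at a leaf. Let $\hat b$ be a deepest vertex and $\hat y$ its parent. All children of $\hat y$ are leaves of $U$.

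If $\hat b$ has depth $2$, then $S=\{\hat y\}$ and the flower is $K_{\deg(\hat y),q}$. It is $F$-free, so $\deg(\hat y)<d$. Any two vertices of $N(S)$ are at distance $2$, so none is remote, and we take $\hat s=\hat y$.

Now let $\hat b$ have depth at least $3$, and let $\hat z\in S$ be the parent of $\hat y$. Every neighbour of $\hat z$ in $N(S)$ is at distance $3$ from $\hat b$, so it is not remote. If $\deg(\hat z)<d$, take $\hat s=\hat z$.

Otherwise $\hat z$ has at least $d-1\ge3$ children. By the choice of $\hat b$, each of them is a leaf or has only leaves as children. Using a child of $\hat z$ other than $\hat y$, we find a vertex of $N(S)$ at distance $3$ or $4$ from every child of $\hat y$. So no child of $\hat y$ is remote. If $\deg(\hat y)<d$, take $\hat s=\hat y$.

It remains to rule out that $\hat y$ and $\hat z$ both have at least $d-1$ children. We do so by embedding $F$ in the flower. Use the notation of Definition~\ref{def:cone}, and recall from Observation~\ref{obs:cone}(c) that $|X'|\le d-1$ and $|Y|\le d-3$. Since $q\ge v(F)$, we can give every $x\in X$ its own petal and still have a spare petal.

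\textbf{Case 1:} some child $\hat y'\ne\hat y$ of $\hat z$ is not a leaf. Let $\hat b'\in N(S)$ be a child of $\hat y'$. Send $Y$ injectively to children of $\hat y$, and send each $x\in X$ to the copy of $\hat y$ in its petal. This embeds $Q$. Send the apex to $\hat b'$. For $x\in X'$, use as its leg the path $\hat b'\hat y'\hat z\hat y$ in the petal of $x$.

\textbf{Case 2:} all children of $\hat z$ other than $\hat y$ are leaves. There are at least $d-2$ of them. Send $Y$ injectively to these leaves, and send each $x\in X$ to the copy of $\hat z$ in its petal. This embeds $Q$. Send the apex to the copy of $\hat y$ in the spare petal. Choose distinct children $\hat b_x$ of $\hat y$ for $x\in X'$. The leg of $x$ goes from the apex to $\hat b_x$, and then through the copies of $\hat y$ and $\hat z$ in the petal of $x$.

In both cases the legs have length $3$, are internally disjoint, and have no internal vertex in the image of $Q$. So the flower contains $F$, a contradiction.
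\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Write $a=\alpha_{d-1}(T)$, and let $I$ be an independent set attaining it. The graph $F$ is $2$-connected and both of its colour classes have at least $d$ vertices. By Lemma~\ref{lem:blowup}, the graph $T(I,\lfloor n/t\rfloor)$ is $F$-free. This gives the lower bound $\Omega(n^a)$.

For the upper bound, let $G$ be $F$-free and take $\Psi$ from Proposition~\ref{prop:types} with $\ell=3$. Fix $\phi\in\Psi$, and let $S_1,\dots,S_r\in\cT_\phi$ be pairwise disjoint. Choose $\hat s_i\in S_i$ by Lemma~\ref{lem:low}.

Suppose that $\hat s_i$ and $\hat s_j$ are adjacent. By Lemma~\ref{lem:touch}, $\hat s_j$ is remote for $S_i$. So alternative (b) of Lemma~\ref{lem:low} holds for $S_i$, and $\hat s_i$ is a leaf of $T$. By symmetry $\hat s_j$ is a leaf too. Then $T=K_2$, contrary to assumption. Thus $\hat s_1,\dots,\hat s_r$ form an independent set of vertices of degree less than $d$, and $r\le a$.

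By Lemma~\ref{lem:helly}, $\cT_\phi$ is pierced by a set $A_\phi$ of at most $a$ vertices. There are at most $2^tn^a$ possibilities for the pair $(A_\phi,\phi|_{A_\phi})$, and by Lemma~\ref{lem:count} each arises from $O(1)$ maps $\phi$. Hence $|\Psi|=O(n^a)$, and $G$ contains $O(n^a)$ copies of $T$.
\end{proof}

\section{The Six-Cycle -- Proof of Theorem~\ref{thm:C6}}\label{sec:C6}

Define $T_0$ as follows. Start with a path $\hat x\hat c\hat v$. Give $\hat v$ two further neighbours $\hat y_1,\hat y_2$. Join $\hat y_1$ to new vertices $\hat p_1,\hat p_2$, and join $\hat y_2$ to new vertices $\hat p_3,\hat p_4$. Finally, attach two leaves to each $\hat p_i$. We call $\hat p_i$ together with its two leaves a \emph{cherry}.

The tree has $17$ vertices. Those of degree at most $2$ are the nine leaves and $\hat c$, so $\alpha_2(T_0)=9$. Theorem~\ref{thm:C6} follows from the next two propositions.

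\begin{proposition}
We have $\ex(n,T_0,C_6)=O(n^{28/3})$.
\end{proposition}

\begin{proof}
Let $G$ be $C_6$-free. Since $C_6$ is a $2$-cone, we may take $\Psi$ from Proposition~\ref{prop:types} with $\ell=2$ and use Lemmas~\ref{lem:count} and~\ref{lem:touch}. Fix $\phi\in\Psi$, and let $\cT'$ consist of the members of $\cT_\phi$ that avoid $\hat x$ and $\hat c$.

Every $S\in\cT'$ meets a cherry. Indeed, otherwise $S\subseteq\{\hat v,\hat y_1,\hat y_2\}$. If $|S|=1$, its flower is $K_{3,q}$. If $|S|\ge2$, then $N(S)$ contains $\hat c$ and some $\hat p_i$, which are at distance $3$. Either way the flower contains $C_6$.

No cherry meets three pairwise disjoint members of $\cT'$. Two of them would be its leaves, and the third would contain its centre. The two leaves would then be neighbours of the third member at distance $2$ from each other, contradicting Lemma~\ref{lem:touch}.

Thus $\cT'$ has at most eight pairwise disjoint members. By Lemma~\ref{lem:helly}, $\cT_\phi$ is pierced by $\hat x$, $\hat c$ and at most eight other vertices. The images of $\hat x$ and $\hat c$ form an edge of $G$, so Lemma~\ref{lem:count} gives $|\Psi|=O(n^8e(G))$. Finally, $e(G)=O(n^{4/3})$ by~\cite{BS}.
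\end{proof}

\begin{proposition}
We have $\ex(n,T_0,C_6)=\Omega(n^{28/3})$.
\end{proposition}

\begin{proof}
Let $m$ be a prime. Begin with the incidence graph between the points of $\mathbb F_m^3$ and the $m^3$ lines with directions $(1,z,z^2)$, $z\in\mathbb F_m$. This is a version of Wenger's graph~\cite{W}. A $6$-cycle in it would be a triangle formed by lines in three different directions. No such triangle exists, since any three of these directions are linearly independent.

Let $\mathcal L$ be the set of $m^2$ lines with direction $(1,0,0)$. These lines partition the points. Add four vertices $h_1,\dots,h_4$, and attach $m^3$ leaves to each. For every $L\in\mathcal L$, add a vertex $L'$ adjacent to $L,h_1,h_2$ and a vertex $L''$ adjacent to $L,h_3,h_4$. The resulting graph $G$ has $O(m^3)$ vertices.

We claim that $G$ is $C_6$-free. After deleting $h_1,\dots,h_4$, all other new vertices have degree at most $1$. So a $6$-cycle must contain some $h_i$, say $h_1$. Its neighbours on the cycle are $L_1'$ and $L_2'$ for distinct $L_1,L_2\in\mathcal L$. The next two vertices are distinct, and they lie in $\{L_1,h_2\}$ and $\{L_2,h_2\}$ respectively. They must have a common neighbour other than $L_1'$ and $L_2'$. However, $L_1$ and $L_2$ have no common neighbour, and the only common neighbour of $L_i$ and $h_2$ is $L_i'$. This proves the claim.

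To embed $T_0$, send $\hat c$ to any point. Send $\hat v$ to the line $L\in\mathcal L$ through it, and send $\hat x$ to one of the other $m-1$ lines through it. Send $\hat y_1,\hat y_2$ to $L',L''$, send $\hat p_i$ to $h_i$, and choose two leaves at each $h_i$. This yields
\[
m^3(m-1)\binom{m^3}{2}^4=\Omega(m^{28})
\]
copies of $T_0$. By Bertrand's postulate, we may choose $m=\Theta(n^{1/3})$ so that $G$ has at most $n$ vertices.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Together with Gerbner's theorem~\cite{G}, Theorem~\ref{thm:cycles} gives the order of magnitude of $\ex(n,T,C_m)$ for every tree $T\ne K_2$ and every $m\ne6$. The remaining cycle behaves differently. In the construction of Section~\ref{sec:C6}, one edge of the tree ranges over a dense graph of girth eight, while other parts of the tree pass through a few vertices of very large degree.

\begin{problem}
Determine the order of magnitude of $\ex(n,T,C_6)$ for every tree $T$. Is it always a rational power of $n$?
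\end{problem}

By Proposition~\ref{prop:feedback}, a formula like that of Theorem~\ref{thm:cones} can hold for all trees with at least three vertices only if some vertex of $F$ meets all of its cycles. Conversely, any $2$-connected graph with such a vertex becomes a $3$-cone when each edge is replaced by a path of length four. We do not know exactly where the boundary lies.

\begin{problem}
For which $2$-connected bipartite graphs $F$ is $\ex(n,T,F)$ of the order of an integer power of $n$ for every tree $T\ne K_2$?
\end{problem}

\end{document}
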